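\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}{Definition}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{Example}{Example}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{The Capacity of Secure Aggregation with User Dropouts and Interactive Key Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In secure aggregation, a server computes the sum of the inputs of $N$ users and learns nothing else, even if it colludes with $T$ of them. Without a trusted third party, the users must generate and distribute the masking keys themselves. Yi, Zhu, Wan, and Tang determined the resulting randomness and communication costs when keys are distributed in one round and no user drops out. With dropouts, these costs were known in general only within a factor of two.

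We determine them exactly. If at least $U$ users survive, where $T<U\le N$, the optimal key rate is $\frac{N\min\{U,N-1\}}{U-T}$ and the optimal key-distribution communication rate is $\frac{N(N-1)}{U-T}$. Both are attained together with the optimal upload rates over every finite field. In particular, the LightSecAgg scheme is exactly optimal whenever $U<N$. The converse allows nonlinear key distribution with any number of rounds and free assistance from the server, and it gives the capacity region for every permitted fraction of leakage. For $T\ge2$, we also characterize all link loads and individual key rates that are compatible with optimal communication.
\end{abstract}

\section{Introduction}

Federated learning trains a shared model by repeatedly summing updates that users compute on their own data \cite{McMahan}. An individual update can expose the data behind it \cite{Leak}. Secure aggregation, introduced by Bonawitz \textit{et al.} \cite{Bonawitz}, therefore lets the server learn only the sum. A typical scheme has two phases: the users first establish correlated keys, and later upload inputs masked by those keys. Because users may disconnect, the survivors must be able to help the server remove the masks.

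Zhao and Sun \cite{ZS22} formulated the information-theoretic problem with $N$ users, at least $U$ survivors, and at most $T$ colluders. They showed that, per input symbol, the optimal upload of a user is one symbol in the first round and $1/(U-T)$ symbols in the second. Their keys come from a trusted third party (TTP). They found the minimum total randomness for $T=0$ and left the general case open. LightSecAgg \cite{LSA} attains the same upload rates without a TTP by having each user secret-share its mask. Groupwise keys are studied in \cite{ZS24,Wan}.

Our starting point is the work of Yi, Zhu, Wan, and Tang \cite{YZWT}, which charges for establishing the keys. For one round of key distribution and no dropouts, it proves that the optimal key rate $R_Z$ and key-distribution communication rate $R_K$ both equal $N(N-1)/(N-T)$. Two later papers are closest to ours. Sun \cite{Sun} allows interactive, input-dependent messages, still without dropouts. He obtains the same optimal user-to-user communication and characterizes the randomness of every party. Zhu, Wan, and Caire \cite{ZWC} allow dropouts, and show that the key rate and key-distribution rate of their scheme are each optimal or within a factor of two of optimal.\footnote{Our comparison with \cite{ZWC} rests on this stated guarantee, as its full text was not available to us. We use the security requirement of \cite{ZS22}, under which late uploads reach the server. Theorem~\ref{thm:variants} treats the other convention.} These results leave three questions.
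\begin{itemize}
\item What are the exact randomness and key-distribution costs of tolerating dropouts?
\item Can interaction, or help from the server, reduce these costs?
\item How can the costs of an optimal scheme be divided among the links and the users?
\end{itemize}

Our contributions are as follows.
\begin{enumerate}
\item We characterize the capacity region for all $T<U\le N$ with $T\le N-2$, over every finite field, for arbitrary interactive key distribution and every leakage fraction. The main theorem of \cite{YZWT} follows from the case $U=N$ with no leakage.
\item For $T\ge2$, we show that optimal communication forces the same load on every link, and we determine the corresponding region of individual key rates.
\item We find the capacity region with dropouts when the first phase may depend on the inputs. We also show that hiding late uploads from the server can reduce $R_Z$ and $R_K$ by at most a fraction $1/(N-T)$.
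\end{enumerate}
The main new ingredient is the converse. The schemes attaining the optimal total rates are those of \cite{LSA} and \cite{YZWT}. Our averaging argument is related to the converse of Csisz\'ar and Narayan for secret key agreement \cite{CN}, where the correlated sources are given in advance.

Section~\ref{sec:model} gives the model and Section~\ref{sec:results} states the results. Sections~\ref{sec:ach} and~\ref{sec:conv} prove achievability and the converse, and Section~\ref{sec:concl} concludes.

\subsubsection*{Notation}
We write $[N]=\{1,\ldots,N\}$, $\cA^c=[N]\setminus\cA$, and $x^+=\max\{x,0\}$. A set used as a subscript denotes a tuple, as in $W_\cA=(W_n)_{n\in\cA}$. We abbreviate $W=W_{[N]}$ and $Z=Z_{[N]}$. Random variables have finite alphabets, and entropies are in base $q$.

\section{Problem Formulation}\label{sec:model}

There are $N$ users and a server, which has index $0$. Every two parties have a private link, and all parties follow the protocol. Throughout,
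\[
0\le T<U\le N,\qquad T\le N-2.
\]
These are the nontrivial parameters: with dropouts, perfect security is impossible for $U\le T$ \cite{ZS22}, and $N-1$ colluders learn the last input from the full sum.

User $n$ has an input $W_n$ that is uniform on $\F_q^L$. Each party $n\in\{0\}\cup[N]$ generates a local key $Z_n$ with an arbitrary distribution. All inputs and local keys are mutually independent. For $\cU\subseteq[N]$, let $S(\cU)=\sum_{n\in\cU}W_n$. A scheme has two phases.

\begin{itemize}
\item \emph{Key distribution phase:} The parties send messages $M_1,\ldots,M_r$, where $r$ is arbitrary. Message $M_t$ goes from a fixed party $s_t$ to a fixed party $d_t\ne s_t$, either of which may be the server. It is a function of $Z_{s_t}$ and the messages previously received by $s_t$. Adaptive schedules are included by allowing an empty message as a value. Let $K_n$ consist of $Z_n$ and all messages received by party $n$, and let $M_{\{n,m\}}$ be the full transcript between users $n$ and $m$.
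\item \emph{Input aggregation phase:} In the first round, user $n$ uploads a function $X_n$ of $(W_n,K_n)$. The uploads of a set $\cU_1$ with $|\cU_1|\ge U$ arrive in time, and the server announces $\cU_1$. In the second round, each $n\in\cU_1$ uploads a function $Y_n^{\cU_1}$ of $(W_n,K_n)$. The uploads of a set $\cU_2\subseteq\cU_1$ with $|\cU_2|\ge U$ arrive in time. If $U=N$, the second round is omitted.
\end{itemize}

Fix a leakage fraction $\lambda\in[0,1]$. An \emph{$\epsilon$-scheme} satisfies the following constraints for all such $\cU_1,\cU_2$.
\begin{itemize}
\item \textbf{Correctness:}
\begin{equation}\label{eq:correct}
H\big(S(\cU_1)\mid K_0,X_{\cU_1},Y^{\cU_1}_{\cU_2}\big)\le\epsilon L.
\end{equation}
\item \textbf{Security:} For every $\cT\subseteq[N]$ with $|\cT|\le T$,
\begin{equation}\label{eq:secure}
I\big(W;K_0,K_\cT,X_{[N]},Y^{\cU_1}_{\cU_1}\mid S(\cU_1),W_\cT\big)\le(\lambda+\epsilon)(N-|\cT|-1)L.
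\end{equation}
\end{itemize}
All uploads appear in \eqref{eq:secure} because a user declared dropped may only be late. Since $|\cU_1|>T$, we have $H(W\mid S(\cU_1),W_\cT)=(N-|\cT|-1)L$, so $\lambda$ is the fraction of this uncertainty that may leak. Tradeoffs between leakage and resources in private summation were studied in \cite{CKY}. The case $\lambda=\epsilon=0$ is exact recovery with perfect security.

We measure the key rate, key-distribution communication rate, aggregation communication rate, and mask-elimination rate:
\[
R_Z=\sum_{n\in[N]}\frac{H(Z_n)}{L},\quad
R_K=\sum_{\{n,m\}\subseteq[N]}\frac{H(M_{\{n,m\}})}{L},\quad
R_A=\sum_{n\in[N]}\frac{H(X_n)}{L},\quad
R_E=\max_{\cU_1,\,n\in\cU_1}\frac{H(Y_n^{\cU_1})}{L}.
\]
We denote the summands of $R_Z$ and $R_K$ by $R_{Z_n}$ and $R_{\{n,m\}}$. The server's key, and everything it sends or receives during key distribution, are free of charge.

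\begin{Definition}[Capacity Region]
A tuple of rates is \emph{achievable} if, for every $\epsilon>0$, there is an $\epsilon$-scheme of some input length whose rates exceed the given values by at most $\epsilon$. The capacity region $\mathcal R^*$ is the set of achievable tuples $(R_Z,R_K,R_A,R_E)$.
\end{Definition}

The model of \cite{YZWT} has $U=N$ and $\lambda=\epsilon=0$, excludes the server from key distribution, and requires each $M_t$ to depend on $Z_{s_t}$ alone.

\section{Main Results}\label{sec:results}

Define
\[
\kappa=\min\{U,N-1\},\qquad \beta=\frac{1-\lambda}{U-T}.
\]

\begin{Theorem}\label{thm:main}
Over every finite field and for every $\lambda\in[0,1]$,
\[
\mathcal R^*=\Big\{(R_Z,R_K,R_A,R_E):\ R_Z\ge N\kappa\beta,\ \ R_K\ge N(N-1)\beta,\ \ R_A\ge N,\ \ R_E\ge\beta\,\mathbf 1_{\{U<N\}}\Big\}.
\]
For $\lambda=0$, all four bounds are attained with $\epsilon=0$, one round of key distribution, and $L=(U-T)\lceil\log_qN\rceil$.
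\end{Theorem}

We make three observations.
\begin{itemize}
\item With dropouts and perfect security, the optimal tuple is
\[
\left(\frac{NU}{U-T},\ \frac{N(N-1)}{U-T},\ N,\ \frac1{U-T}\right).
\]
These are the rates of LightSecAgg. Interaction, nonlinear coding, server assistance, and vanishing error improve none of them.
\item Without dropouts, the optimal $R_Z$ and $R_K$ coincide. They differ once two or more users may drop out and $\lambda<1$.
\item For $\lambda=0$, the upload bounds are those of \cite{ZS22,YZWT}, and the interactive bound on $R_K$ for $U=N$ is due to \cite{Sun}. The principal new bounds are those on $R_Z$ and $R_K$ for $U<N$.
\end{itemize}

The next theorem describes how the costs can be divided when communication is optimal.

\begin{Theorem}\label{thm:individual}
Let $T\ge2$, and let $R_A,R_E$ satisfy the bounds of Theorem~\ref{thm:main}. Individual key rates $(R_{Z_n})$ and link rates $(R_{\{n,m\}})$ with $\sum R_{\{n,m\}}=N(N-1)\beta$ are achievable together with $R_A,R_E$ if and only if $R_{\{n,m\}}=2\beta$ for every pair of users and
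\begin{equation}\label{eq:polyhedron}
\sum_{n\notin\cD}R_{Z_n}\ge(N-|\cD|)(\kappa-|\cD|)^+\beta,\qquad\forall\,\cD\subseteq[N].
\end{equation}
\end{Theorem}

Thus, for $\lambda<1$, optimal communication requires every link to be used and at least $\kappa$ users to generate randomness. With more communication, $T+1$ such users suffice (Section~\ref{sec:reassign}). For $\kappa>T+1$ there is therefore a tradeoff between communication and the placement of randomness, whereas the region in Sun's model is a product \cite{Sun}. Some restriction on $T$ is needed: for $U=N$ and $T=1$, the ring scheme $X_n=W_n+Z_n-Z_{n-1}$, with indices modulo $N$, is optimal and uses only $N$ links.

We next relax two assumptions of the model, one at a time.

\begin{Theorem}\label{thm:variants}
Let $U<N$ and $\lambda=0$.
\begin{enumerate}
\item If each user's messages in the first phase may also depend on its input, the capacity region is given by
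\[
R_Z\ge\frac{NT}{U-T},\qquad R_K\ge\frac{N(N-1)}{U-T},\qquad R_A\ge0,\qquad R_E\ge\frac1{U-T}.
\]
\item If $X_{[N]}$ is replaced by $X_{\cU_1}$ in \eqref{eq:secure}, every achievable tuple satisfies
\[
R_Z\ge\Big(1-\frac1{N-T}\Big)\frac{NU}{U-T},\qquad
R_K\ge\Big(1-\frac1{N-T}\Big)\frac{N(N-1)}{U-T}.
\]
Both bounds are attained when $(U,T)=(1,0)$.
\end{enumerate}
\end{Theorem}

Finally, Theorem~\ref{thm:main} allows $L=U-T$ whenever $q\ge N$. For $2\le U\le N-2$, the following proposition shows that this input length requires a field of size linear in $N$. It is proved in the appendix.

\begin{Proposition}\label{prop:field}
Let $2\le U\le N-2$ and $\lambda=\epsilon=0$. If every second-round upload takes at most $Q=q^{L/(U-T)}$ values, then $Q\ge\max\{U+1,N-U+1\}\ge N/2+1$.
\end{Proposition}

\section{Proof of Theorems \ref{thm:main}--\ref{thm:variants}: Achievability}\label{sec:ach}

We first put the schemes of \cite{LSA} and \cite{YZWT} in a common form and include their short proofs. We then change which users generate the keys.

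\subsection{A Common Linear Coding Framework}\label{sec:framework}

Let $\lambda=0$, $e=\lceil\log_qN\rceil$, $\F=\F_{q^e}$, and $L=e(U-T)$. Choosing a basis identifies the inputs with vectors in $\F^{U-T}$ and preserves addition. Fix distinct $\alpha_1,\ldots,\alpha_N\in\F$.

The keys form an $N\times N$ matrix $(A_{n,m})$. Its rows are independent uniform codewords of a linear $[N,\kappa]$ maximum distance separable (MDS) code over $\F$, specified below. Thus any $\kappa$ entries of a row are independent and uniform, and determine the row. User $n$ draws row $n$ and sends $A_{n,m}$ to each user $m\ne n$. Then $K_n$ is equivalent to row $n$ together with column $n$, and $K_0$ is empty. This uses $N\kappa$ random symbols and $N(N-1)$ transmitted symbols of $\F$, which gives the required $R_Z$ and $R_K$.

To prove security against $\cT$, it suffices to find a variable $G$, independent of $W$, such that $(G,S(\cU_1),W_\cT)$ determines the observation in \eqref{eq:secure}.

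\emph{Case $U<N$ \cite{LSA}.} Let $A_{n,m}=f_n(\alpha_m)$, where $f_n$ is a uniform polynomial of degree less than $U$. Let $P_n\in\F^{U-T}$ list its coefficients of degrees $T,\ldots,U-1$. The uploads are
\[
X_n=W_n+P_n,\qquad Y_m^{\cU_1}=\sum_{n\in\cU_1}A_{n,m}.
\]
They have the required lengths. Any $U$ second-round uploads determine $f=\sum_{n\in\cU_1}f_n$, hence $\sum_{n\in\cU_1}P_n$, and hence $S(\cU_1)$.

For security, choose $\cT'\supseteq\cT$ of size $T$. A polynomial of degree less than $T$ is determined by $T$ values, so the map $f_n\mapsto(P_n,(A_{n,m})_{m\in\cT'})$ is a linear bijection. Therefore
\[
G=\big((f_n)_{n\in\cT},\ (A_{n,m})_{n\notin\cT,\,m\in\cT'},\ X_{\cT^c}\big)
\]
is uniform for every value of $W$. Together with $W_\cT$, it determines $K_\cT$, $X_{[N]}$, and $f(\alpha_m)$ for $m\in\cT'$. The top $U-T$ coefficients of $f$ are $\sum_{n\in\cU_1}X_n-S(\cU_1)$. Hence $(G,S(\cU_1),W_\cT)$ also determines $f$ and all second-round uploads.

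\emph{Case $U=N$ \cite{YZWT}.} Take the code of all vectors whose entries sum to zero. With $\mathbf v_n=(1,\alpha_n,\ldots,\alpha_n^{N-T-1})$, let
\[
X_m=W_m+\sum_{n\in[N]}A_{n,m}\mathbf v_n.
\]
Then $\sum_mX_m=S([N])$. Fix $m_0\notin\cT$ and put $\cB=\cT^c\setminus\{m_0\}$. Given $K_\cT$, the entries $A_{n,m}$ with $n\notin\cT$ and $m\in\cB$ are independent and uniform. The vectors $(\mathbf v_n)_{n\notin\cT}$ span $\F^{N-T}$, so $G=(K_\cT,X_\cB)$ is independent of $W$. The remaining uploads are determined by $(G,S([N]),W_\cT)$.

\emph{Positive leakage.} Send a fraction $\lambda'\le\lambda$ of each input unmasked in the first round, and apply independent copies of the above scheme to the rest. The leakage is $\lambda'(N-|\cT|-1)L$. The rates $R_Z,R_K,R_E$ are multiplied by $1-\lambda'$, and $R_A=N$. Letting rational $\lambda'$ tend to $\lambda$ proves achievability in Theorem~\ref{thm:main}.

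\subsection{Reassigning the Generation of Keys}\label{sec:reassign}

Security depends only on the distribution of the matrix and on each user knowing just its own row and column. Interaction lets us preserve both while moving the randomness to fewer users. An allocation of the same shape appears in \cite{Sun}.

\begin{Example}
Let $(N,U,T)=(4,3,2)$. The following array shows which user draws each entry. An entry $*$ is computed by the owner of its row.
\[
\begin{bmatrix}1&1&1&*\\1&2&2&*\\1&2&3&*\\1&2&3&*\end{bmatrix}
\]
The users draw $(6,4,2,0)$ symbols instead of $(3,3,3,3)$, and every link still carries two symbols.
\end{Example}

In general, for $m\le\kappa$, let user $\min\{n,m\}$ draw $A_{n,m}$ uniformly. Each user $m\le\kappa$ first sends $A_{n,m}$ to every $n>m$. Each user $n$ now knows the first $\kappa$ entries of row $n$ and completes that row. It then sends $A_{n,m}$ to every $m\ne n$ that did not draw this entry.

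The matrix and each user's knowledge are as before, and each off-diagonal entry is sent exactly once. After allowing for leakage as above, every link has rate $2\beta$ and
\begin{equation}\label{eq:corner}
R_{Z_n}=(N+\kappa+1-2n)\beta\quad(n\le\kappa),\qquad R_{Z_n}=0\quad(n>\kappa).
\end{equation}

We use the following form of Edmonds' theorem \cite{Edmonds}. Let $g$ be a nondecreasing supermodular set function with $g(\emptyset)=0$. Then every vector $x$ with $\sum_{n\in\cB}x_n\ge g(\cB)$ for all $\cB$ dominates a convex combination of the vectors of increments of $g$ along maximal chains of subsets.

Condition \eqref{eq:polyhedron} has this form with $g(\cB)=\beta|\cB|(|\cB|-N+\kappa)^+$. This function is nondecreasing and convex in $|\cB|$, hence supermodular. Its increment vectors are the permutations of \eqref{eq:corner}. Time sharing among orderings of the users proves achievability in Theorem~\ref{thm:individual}.

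If communication is unrestricted, each of $T+1$ users can draw an entire key matrix and send every user its row and column. The users then work with the sum of these matrices. At least one of the $T+1$ users is outside $\cT$, and the sum is independent of the other $T$ matrices, so security is preserved.

\subsection{Schemes for Theorem \ref{thm:variants}}

For part 1, use the polynomial scheme with $P_n=-W_n$, so that $X_n=0$ and only $T$ coefficients per user are random. This is the known method of sharing inputs by packed secret sharing \cite{FY,Swift}. The security proof applies with $G=(Z_\cT,(A_{n,m})_{n\notin\cT,m\in\cT'})$, and the rates are as stated.

For part 2 with $(U,T)=(1,0)$, user $1$ draws uniform $P_1,\ldots,P_{N-1}\in\F_q^L$ and sends them all to every other user. Put $P_N=-\sum_{n<N}P_n$, $X_n=W_n+P_n$, and $Y_m^{\cU_1}=\sum_{n\in\cU_1}P_n$. Given their sum, the masks $P_{\cU_1}$ are uniform, so the uploads from $\cU_1$ reveal exactly $S(\cU_1)$. The rates are $R_Z=N-1$ and $R_K=(N-1)^2$.

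\subsection{Comparison with Existing Results}

Table~\ref{tab} summarizes what each of the closest works establishes about the cost of the keys.

\begin{table}[htbp]
\centering
\caption{Results on randomness and key-distribution communication.}\label{tab}
\begin{tabular}{|l|c|l|}
\hline
Work & Dropouts & Result\\ \hline
Zhao--Sun \cite{ZS22} & Yes & Optimal total randomness for $T=0$, with a TTP\\
LightSecAgg \cite{LSA} & Yes & Achievable rates without a TTP\\
Yi--Zhu--Wan--Tang \cite{YZWT} & No & Exact rates for one round of key distribution\\
Sun \cite{Sun} & No & Exact rates for interactive, input-dependent messages\\
Zhu--Wan--Caire \cite{ZWC} & Yes & Rates that are optimal or within a factor of two\\
This paper & Yes & Exact rates for interactive schemes\\ \hline
\end{tabular}
\end{table}

\section{Proof of Theorems \ref{thm:main}--\ref{thm:variants}: Converse}\label{sec:conv}

Fix an $\epsilon$-scheme. Regard the first-round uploads as further messages to the server, by setting $M_{r+n}=X_n$, $s_{r+n}=n$, and $d_{r+n}=0$. For $\cA\subseteq[N]$, define the joint view of $\cA$ and the server at time $t$ by
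\[
V^t_\cA=\big(Z_0,W_\cA,Z_\cA,(M_\tau:\tau\le t,\ d_\tau\in\cA\cup\{0\})\big),\qquad V_\cA=V_\cA^{r+N}.
\]
Thus $V_\cA$ is equivalent to $(K_0,K_\cA,W_\cA,X_{[N]})$. Views grow with $\cA$ and with $t$. If $s_t\in\cA\cup\{0\}$, then $M_t$ is a function of $V_\cA^{t-1}$.

We use four lemmas. The first says that any $\kappa$ users, together with the server, can recover every individual input. With dropouts, they do so by simulating the second round for two different survivor sets.

\begin{Lemma}\label{lem:recover}
If $|\cA|\ge\kappa$ and $n\notin\cA$, then $H(W_n\mid V_\cA)\le2\epsilon L$.
\end{Lemma}
\begin{IEEEproof}
If $U<N$, apply \eqref{eq:correct} with $\cU_2=\cA$, once for $\cU_1=[N]$ and once for $\cU_1=[N]\setminus\{n\}$. In both cases the conditioning variables are functions of $V_\cA$, and $W_n$ is the difference of the two sums. If $U=N$, then $\cA=[N]\setminus\{n\}$, and the claim follows from \eqref{eq:correct} and $W_n=S([N])-S(\cA)$.
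\end{IEEEproof}

The second lemma says that $T$ users know little after the first round. With dropouts, even the full sum must still be protected, since a different sum may be the one requested. Put $\theta=1-\lambda-\epsilon$ and $h=N-T\ge2$.

\begin{Lemma}\label{lem:hidden}
Let $|\cT|=T$. Then
\begin{equation}\label{eq:hidden1}
H(W\mid V_\cT)\ge\theta(h-1)L.
\end{equation}
If $U<N$, then moreover
\begin{equation}\label{eq:hidden2}
H(W\mid V_\cT)\ge\theta hL,
\end{equation}
and some $\cU_1\supseteq\cT$ with $|\cU_1|\ge N-1$ satisfies $H(S(\cU_1)\mid V_\cT)\ge\theta L$.
\end{Lemma}
\begin{IEEEproof}
For every admissible $\cU_1$, security gives
\begin{equation}\label{eq:equiv}
H(W\mid V_\cT,S(\cU_1))\ge\theta(h-1)L.
\end{equation}
The choice $\cU_1=[N]$ proves \eqref{eq:hidden1}.

Suppose $U<N$. Let $\sigma_1,\ldots,\sigma_h$ consist of $S([N])$ and the sums $S([N]\setminus\{n\})$ for $h-1$ distinct users $n\notin\cT$. Together with $W_\cT$, these sums determine $W$. Hence
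\begin{equation}\label{eq:basis}
\sum_{j=1}^hH(\sigma_j\mid V_\cT)\ge H(W\mid V_\cT).
\end{equation}
By the chain rule, \eqref{eq:equiv}, and \eqref{eq:basis},
\[
hH(W\mid V_\cT)=\sum_{j=1}^h\big[H(\sigma_j\mid V_\cT)+H(W\mid V_\cT,\sigma_j)\big]
\ge H(W\mid V_\cT)+h\theta(h-1)L.
\]
This proves \eqref{eq:hidden2}. The last claim follows by taking the largest term in \eqref{eq:basis}.
\end{IEEEproof}

We now show that the gap between these two lemmas must be paid for on the links between users. For a user $n\notin\cA$ and a party $m\in\cA\cup\{0\}$, define
\[
c_{n,m}(\cA)=\sum_{t:\,(s_t,d_t)=(n,m)}H(M_t\mid V_\cA^{t-1}).
\]
This is the information sent from $n$ to $m$ that is new to all of $\cA\cup\{0\}$ when it arrives. It cannot increase when $\cA$ grows, however the messages depend on one another.

For $|\cD|<\kappa$, let $\mu(\cD)$ be the average of $c_{n,m}(\cA)$ over all triples $(\cA,n,m)$ with
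\begin{equation}\label{eq:triples}
\cD\subset\cA\subset[N],\qquad|\cA|=\kappa,\qquad n\in\cA^c,\qquad m\in\cA\setminus\cD.
\end{equation}
By symmetry, $(n,m)$ is uniform in this average over the ordered pairs of distinct users outside $\cD$. The next lemma is the main step of the converse.

\begin{Lemma}\label{lem:flow}
For every $\cT$ of size $T$, we have $\mu(\cT)\ge(\beta-3\epsilon)L$. The same bound holds for $\mu(\emptyset)$.
\end{Lemma}
\begin{IEEEproof}
Let $u_n(\cA)=H(Z_n\mid Z_{[n-1]},W,V_\cA)$. For every $\cA\subseteq[N]$,
\begin{align}
\sum_{n\in\cA^c}H(W_n,Z_n)
&\overset{(a)}{=}H(W,Z\mid V_\cA^0)\notag\\
&\overset{(b)}{=}H(V_\cA\mid V_\cA^0)+H(W\mid V_\cA)+H(Z\mid W,V_\cA)\notag\\
&\overset{(c)}{=}\sum_{n\in\cA^c}\ \sum_{m\in\cA\cup\{0\}}c_{n,m}(\cA)+H(W\mid V_\cA)+\sum_{n\in\cA^c}u_n(\cA).\label{eq:identity}
\end{align}
Here $(a)$ uses independence, and $(b)$ holds because $(Z_0,W,Z)$ determines $V_\cA$. In $(c)$, we expand the first entropy in time order and the last in user order. Messages sent from within $\cA\cup\{0\}$ and keys of users in $\cA$ contribute zero.

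Fix $\cT$. For $\cA\supseteq\cT$ and $n\in\cA^c$, put
\[
b_n(\cA)=H(W_n,Z_n)-u_n(\cA)-\sum_{m\in\cT\cup\{0\}}c_{n,m}(\cA).
\]
Then \eqref{eq:identity} becomes
\begin{equation}\label{eq:decomp}
H(W\mid V_\cA)=\sum_{n\in\cA^c}b_n(\cA)-\sum_{n\in\cA^c}\ \sum_{m\in\cA\setminus\cT}c_{n,m}(\cA).
\end{equation}
In particular, $H(W\mid V_\cT)=\sum_{n\in\cT^c}b_n(\cT)$. Each entropy subtracted in $b_n(\cA)$ has at least the conditioning of its counterpart in $b_n(\cT)$, so $b_n(\cA)\ge b_n(\cT)$.

Substitute this inequality in \eqref{eq:decomp}, and average over all $\cA\supset\cT$ of size $\kappa$. A given $n\in\cT^c$ lies outside $\cA$ with probability $(N-\kappa)/h$. The double sum has $(N-\kappa)(\kappa-T)$ terms. Bounding the left side by Lemma~\ref{lem:recover}, we obtain
\[
2\epsilon(N-\kappa)L\ge\frac{N-\kappa}{h}H(W\mid V_\cT)-(N-\kappa)(\kappa-T)\mu(\cT).
\]
Since $T<\kappa<N$, it follows that
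\begin{equation}\label{eq:flow}
\mu(\cT)\ge\frac{H(W\mid V_\cT)}{h(\kappa-T)}-2\epsilon L.
\end{equation}
If $U<N$, then $\kappa=U$ and we apply \eqref{eq:hidden2}. If $U=N$, then $\kappa-T=h-1$ and we apply \eqref{eq:hidden1}. In both cases the first term on the right is at least $\theta L/(U-T)\ge(\beta-\epsilon)L$.

Finally, every triple in \eqref{eq:triples} for $\cD=\emptyset$ occurs for exactly $\binom{\kappa-1}{T}$ sets $\cT$ of size $T$, and all these sets have equally many triples. Thus $\mu(\emptyset)$ is the average of the values $\mu(\cT)$.
\end{IEEEproof}

The last lemma charges this new information both to the links that carry it and to the keys from which it originates.

\begin{Lemma}\label{lem:cost}
If $d=|\cD|<\kappa$, then
\begin{align}
\sum_{\{n,m\}\subseteq\cD^c}H(M_{\{n,m\}})&\ge(N-d)(N-d-1)\,\mu(\cD),\label{eq:costK}\\
\sum_{n\in\cD^c}H(Z_n)&\ge(N-d)(\kappa-d)\,\mu(\cD).\label{eq:costZ}
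\end{align}
\end{Lemma}
\begin{IEEEproof}
For distinct users $n,m$, let $M_{\{n,m\}}^{<t}$ be their transcript before time $t$, and put
\[
\ell_{n,m}=\sum_{t:\,(s_t,d_t)=(n,m)}H\big(M_t\mid M_{\{n,m\}}^{<t}\big).
\]
If $m\in\cA$, then $V_\cA^{t-1}$ determines $M_{\{n,m\}}^{<t}$. This fact and the chain rule give
\begin{equation}\label{eq:ell}
c_{n,m}(\cA)\le\ell_{n,m},\qquad\ell_{n,m}+\ell_{m,n}=H(M_{\{n,m\}}).
\end{equation}
Averaging over \eqref{eq:triples} proves \eqref{eq:costK}.

All messages between users are sent by time $r$, and $V_\cA^r$ is a function of $(V_\cA^0,Z_{\cA^c})$. Hence
\begin{equation}\label{eq:source}
\sum_{n\in\cA^c}\ \sum_{m\in\cA\setminus\cD}c_{n,m}(\cA)\le H(V_\cA^r\mid V_\cA^0)\le\sum_{n\in\cA^c}H(Z_n).
\end{equation}
Averaging over all $\cA\supset\cD$ of size $\kappa$ yields
\[
(N-\kappa)(\kappa-d)\mu(\cD)\le\frac{N-\kappa}{N-d}\sum_{n\in\cD^c}H(Z_n),
\]
which is \eqref{eq:costZ}.
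\end{IEEEproof}

\subsection{Proof of $R_K\ge N(N-1)\beta$ and $R_Z\ge N\kappa\beta$}

By Lemmas~\ref{lem:flow} and~\ref{lem:cost} with $\cD=\emptyset$, every $\epsilon$-scheme satisfies
\[
R_K\ge N(N-1)(\beta-3\epsilon),\qquad R_Z\ge N\kappa(\beta-3\epsilon).
\]
Letting $\epsilon\to0$ proves both bounds.

\subsection{Proof of the Bounds on $R_A$ and $R_E$}

For $\cA=[N]\setminus\{n\}$, the view $V_\cA$ is a function of $X_n$ and $(Z_0,Z,W_\cA)$. The latter tuple is independent of $W_n$, so Lemma~\ref{lem:recover} gives
\[
H(X_n)\ge I(W_n;X_n\mid Z_0,Z,W_\cA)\ge(1-2\epsilon)L.
\]
If $U<N$, fix $\cT$ of size $T$, take $\cU_1$ from Lemma~\ref{lem:hidden}, and choose $\cT\subset\cU_2\subseteq\cU_1$ with $|\cU_2|=U$. Since $V_\cT$ determines $K_0$, $X_{[N]}$, and $Y_\cT^{\cU_1}$, correctness gives
\[
(\theta-\epsilon)L\le I\big(S(\cU_1);Y^{\cU_1}_{\cU_2\setminus\cT}\mid V_\cT\big)\le(U-T)R_EL.
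\]
Letting $\epsilon\to0$ gives $R_A\ge N$ and, for $U<N$, $R_E\ge\beta$. This completes the proof of Theorem~\ref{thm:main}.

\subsection{Proof of the Converse of Theorem \ref{thm:individual}}

Consider an achievable tuple with optimal total communication, and put $w_{nm}=R_{\{n,m\}}-2\beta$. These numbers sum to zero over all pairs. Lemma~\ref{lem:flow} and \eqref{eq:costK}, with $\epsilon\to0$, give
\[
\sum_{\{n,m\}\subseteq\cT^c}w_{nm}\ge0\qquad\text{whenever }|\cT|=T.
\]
The left sides sum to zero over all $\cT$, so each is zero.

Fix distinct users $i,j$, and let $\cB\subseteq[N]\setminus\{i,j\}$ have size $h-1$. Comparing $\cT^c=\cB\cup\{i\}$ with $\cT^c=\cB\cup\{j\}$ gives
\[
\sum_{k\in\cB}(w_{ik}-w_{jk})=0.
\]
Because $T\ge2$, we have $1\le h-1<N-2$. Exchanging one element of $\cB$ shows that the differences $w_{ik}-w_{jk}$ are all equal, and they must then be zero. Thus any two links with a common user have the same $w$, so $w$ is constant and equal to zero. This proves $R_{\{n,m\}}=2\beta$.

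Now take an $\epsilon$-scheme whose rates exceed the tuple by at most $\epsilon$. By \eqref{eq:ell}, the quantities
\[
(2\beta+\epsilon)L-\ell_{n,m}-\ell_{m,n}\qquad\text{and}\qquad\ell_{n,m}-c_{n,m}(\cA)
\]
are nonnegative for every triple in \eqref{eq:triples} with $\cD=\emptyset$. Over these triples, the average of $\ell_{n,m}$ is at most $(\beta+\epsilon/2)L$, and that of $c_{n,m}(\cA)$ is at least $(\beta-3\epsilon)L$. Both displayed quantities therefore have average $O(\epsilon L)$. By nonnegativity, each individual value is $O(\epsilon L)$, with a constant depending only on $N$.

The pairs $(n,m)$ and $(m,n)$ have equal weight in $\mu(\cD)$. Consequently $\mu(\cD)\ge(\beta-O(\epsilon))L$ for every $\cD$ with $|\cD|<\kappa$, including sets larger than $T$. Substituting in \eqref{eq:costZ} and letting $\epsilon\to0$ proves \eqref{eq:polyhedron} for these sets. For $|\cD|\ge\kappa$ it follows from nonnegativity of the rates.

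\subsection{Proof of the Converse of Theorem \ref{thm:variants}}

The argument above used input independence of the first phase only in the last inequality of \eqref{eq:source} and in the bound on $R_A$. In part 1, the bounds on $R_K$ and $R_E$ are therefore unchanged. Inequality \eqref{eq:source} holds with $H(Z_n)$ replaced by $H(W_n,Z_n)=L+H(Z_n)$. This gives $N+R_Z\ge NU/(U-T)$, or $R_Z\ge NT/(U-T)$.

In part 2, the security constraint for $\cU_1=[N]$ is unchanged, so \eqref{eq:hidden1} remains valid. Neither \eqref{eq:flow} nor Lemma~\ref{lem:cost} uses security. Substituting \eqref{eq:hidden1} in \eqref{eq:flow} and averaging over $\cT$ gives
\[
\mu(\emptyset)\ge\frac{(1-\epsilon)(h-1)}{h(U-T)}L-2\epsilon L.
\]
Lemma~\ref{lem:cost} yields both bounds as $\epsilon\to0$.

\section{Conclusion}\label{sec:concl}

We determined the capacity region of two-phase secure aggregation with dropouts and collusion when there is no TTP. The converse tracks the information that each message adds to a coalition's view, and it applies to arbitrary interactive key distribution. It shows that LightSecAgg is exactly optimal in all four rates and, for $T\ge2$, identifies every allocation of link loads and randomness compatible with optimal communication.

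Three related questions are not settled here: the minimum randomness when a TTP is available and $T>0$, the individual key rates when $R_K$ exceeds its minimum or $T\le1$, and the exact region when late uploads never reach the server.

\appendix[Proof of Proposition \ref{prop:field}]

We show that the second-round uploads form an MDS code, following the usual argument for ideal ramp schemes \cite{Stinson}. Write $S=S([N])$, $Y_n=Y_n^{[N]}$, and $V=V_\emptyset$. Let $\cT\subset\cA$ have sizes $T$ and $U$. By \eqref{eq:hidden2} and $H(W\mid S,W_\cT)=(h-1)L$, we have $H(S\mid V_\cT)=L$, and hence $H(S\mid V,Y_\cT)=L$. Correctness gives
\[
L=I(S;Y_{\cA\setminus\cT}\mid V,Y_\cT)\le H(Y_{\cA\setminus\cT}\mid V,Y_\cT)\le(U-T)\log_qQ=L.
\]
Equality holds throughout. Thus $Q$ is an integer and, for every $m\in\cA\setminus\cT$,
\[
H(Y_m\mid V,Y_{\cA\setminus\{m\}})=\log_qQ,\qquad H(Y_m\mid V,Y_\cT,S)=0.
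\]
These identities hold for all choices of $\cT\subset\cA$. The first shows that, given $V$, any $U$ uploads are independent and uniform. They determine $S$ by correctness, and then determine all other uploads by the second identity.

Given any value of $V$ of positive probability, the support of $Y_{[N]}$ is therefore an orthogonal array of index one with $N$ columns, strength $U$, and $Q$ symbols. For $U\ge2$, Bush's bounds \cite{Bush} state that such an array has $N\le Q+U-1$, and that $N\le U+1$ if $Q\le U$. Since $N\ge U+2$, we obtain $Q\ge N-U+1$ and $Q\ge U+1$. \hfill\IEEEQED

\end{document}
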